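# Public Bayesian Persuasion: Being as Hard as the Best Nash Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** An almost optimal public signaling scheme can be computed in quasi-polynomial time if the receivers' incentives may be violated by a constant slack $\epsilon$. Castiglioni, Celli and Gatti proved this, together with a nearly matching lower bound under the Exponential Time Hypothesis, whose refutation has since been announced. We classify the problem by reductions that use no hypothesis. Our main result is that persuading a given base of voters plus logarithmically many swing voters is polynomial-time *equivalent* to approximating the best Nash equilibrium of a bimatrix game. For either problem, an algorithm for any one incentive error below $1/2$ yields approximation schemes for both. In particular, any finite approximation ratio for persuading a simple majority with slack $0.49$ would give a PTAS for Nash equilibria. For $k$-voting, we show that all positive slacks below $1/3$ have the same complexity. For arbitrary sender's utilities, the problem is complete, at every positive slack below $1$, for nondeterministic polynomial time with $O(\log^2 n)$ guessed bits.

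## 1 Introduction

In *Bayesian persuasion* (Kamenica and Gentzkow, 2011), a *sender* observes a random state of nature and commits to a rule for disclosing information about it. Her aim is to steer the actions of one or more *receivers*. When the audience is an electorate or a market, all receivers usually hear the same message. We study this *public* form of persuasion in the model of Arieli and Babichenko (2019), where a receiver's payoff depends only on the state and on her own action.

Exact public persuasion is NP-hard to approximate even for linear objectives (Dughmi and Xu, 2017). It is therefore standard to ask only that recommendations be $\epsilon$-best responses. Castiglioni, Celli and Gatti (2020), henceforth CCG, gave an $n^{O(\log n)}$-time algorithm for this relaxation. They also proved an $n^{\tilde\Omega(\log n)}$ lower bound for voting, for small $\epsilon$, under the Exponential Time Hypothesis (ETH).

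Preprints by OpenAI (2026) and by Anthropic now report that ETH is false. Slightly weaker lower bounds survive under the Satisfiability Hypothesis (see MIT Hardness Group, 2026). Such bounds, however, do not say what would suffice to solve the problem, or whether a large slack is easier than a small one. We address these questions by reductions.

### 1.1 Context: Persuasion and Equilibria in Quasi-Polynomial Time

Polynomial-time bi-criteria algorithms are known for noise-stable objectives (Cheng et al., 2015), submodular objectives (Xu, 2020), and elections with relaxed thresholds (Castiglioni and Gatti, 2021). With externalities, signaling in zero-sum games is hard under the planted clique conjecture (Dughmi, 2014; Bhaskar et al., 2016), and was shown hard under ETH by Rubinstein (2015).

The *best Nash* problem asks for an approximate equilibrium whose welfare is close to that of the best exact one. It has a quasi-polynomial algorithm (Lipton et al., 2003). Its hardness was derived from planted clique (Hazan and Krauthgamer, 2011) and from ETH (Braverman et al., 2015; Deligkas et al., 2016). Austrin et al. (2013) solve it in polynomial time at error $1/2$ and prove planted-clique hardness below $1/2$. More recently, Bernasconi et al. (2026) unified many sampling algorithms of this kind, and Golowich (2026) studied their optimal dependence on $\epsilon$.

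Dughmi (2014) remarked on the resemblance between signaling and best Nash, and noted that it did not transfer results. To our knowledge, no reduction between public persuasion and best Nash was known in either direction. The result closest in form to ours is by Deng et al. (2026), who amplify the error of approximate Nash equilibria by adding players.

### 1.2 Our Results and Techniques

Call an algorithm *nontrivial at slack $\epsilon$* if, whenever the sender's optimal value is $1$, it returns an $\epsilon$-persuasive scheme of positive value. Any finite multiplicative ratio, and any additive error below $1$, gives such an algorithm.

Under a *veto rule*, the sender needs the votes of all designated *veto voters* and of $k$ of the remaining *swing voters*, where $k$ is at most the logarithm of the number of voters. Up to copying voters, the hard instances of CCG have this form.

**Theorem 1.** *The following statements are equivalent. Each asserts the existence of polynomial-time algorithms.*

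- *(a) For some $\epsilon<1/2$, veto rules have a nontrivial algorithm at slack $\epsilon$.*
- *(b) For every $\epsilon>0$, under veto rules one can find an $\epsilon$-persuasive scheme that is at least as good as the best exactly persuasive scheme.*
- *(c) For some $\epsilon<1/2$, one can find an $\epsilon$-Nash equilibrium of a bimatrix game with welfare at most $(1-2\epsilon)^2/128$ below that of the best Nash equilibrium.*
- *(d) For every $\epsilon>0$, one can find an $\epsilon$-Nash equilibrium with welfare at most $\epsilon$ below that of the best Nash equilibrium.*

By the algorithm of Austrin et al. (2013), the range in (c) cannot be enlarged unless all four statements are true.

Let Log-Clique and Log-Hitting-Set be the usual problems restricted to solutions of size at most $\log_2 n$ (cf. Papadimitriou and Yannakakis, 1996).

**Corollary 2.** *A nontrivial polynomial-time algorithm for simple majority voting at any slack $\epsilon<1/2$ implies (a)–(d). So does a polynomial-time algorithm for Log-Hitting-Set. In turn, (a)–(d) imply that Log-Clique is in $\mathsf P$, and hence that $\mathsf{FPT}=\mathsf W[1]$.*

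The next theorem places no restriction on the number of swing votes.

**Theorem 3.** *Suppose that simple majority voting has a nontrivial polynomial-time algorithm at some slack below $1/3$. Then, for every $\epsilon>0$, $k$-voting has a polynomial-time algorithm that returns an $\epsilon$-persuasive scheme at least as good as the best exactly persuasive scheme.*

Finally, we classify the general problem of CCG. Let $\beta_2\mathsf P$ be the class of languages with polynomial-time verifiers and witnesses of $O(\log^2 n)$ bits (Kintala and Fischer, 1980).

**Theorem 4.** *The following statements are equivalent.*

- *(i) $\beta_2\mathsf P=\mathsf P$.*
- *(ii) For some $\epsilon<1$, there is a nontrivial polynomial-time algorithm at slack $\epsilon$ for binary actions and monotone $\{0,1\}$-valued sender's utilities given by circuits.*
- *(iii) For all $\epsilon,\delta>0$ and every $\alpha$-approximable sender's utility, an $\epsilon$-persuasive, $\alpha(1-\delta)$-approximate scheme can be found in polynomial time.*

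All our reductions take polynomial time, so they also transfer algorithms running in time $n^{o(\log n)}$. Two questions remain open. We do not know whether unrestricted $k$-voting reduces to best Nash, or whether Theorem 3 extends to slacks between $1/3$ and $1/2$.

We use no PCP theorem. Sampling turns a solution into a table with logarithmically many rows. The table must satisfy exact conditions on single rows and approximate conditions on averages, whereas voters and players respond only to averages. A word of logarithmic length can take only polynomially many values, so we can forbid every incorrect word explicitly. This converts exact conditions into averages. List decoding and a greedy covering argument then amplify an arbitrarily small gap.

Several ingredients are borrowed. Listing one code symbol per row and masking the states follow CCG, and related encodings appear in parameterized inapproximability (Karthik et al., 2019; Lin, 2021). The game in Section 5.3 follows Hazan and Krauthgamer (2011) and Austrin et al. (2013). The use of approximate separation in Section 6 goes back to Carr and Vempala (2002).

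## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, and $n$ denotes the input length. All numbers are rational and all algorithms are deterministic. The degree of a polynomial may depend on the constants in the statement.

Our intermediate problems are search problems with a promise, and their solutions can be checked in polynomial time. An algorithm for one of them can thus be run, with a clock, on inputs that may violate the promise.

### 2.1 Basic Model

There are $d$ states $\theta\in\Theta$, a prior $\mu$ of full support, and $\bar n$ receivers. Receiver $r$ chooses an action $a^r$ from a finite set and obtains $u^r_\theta(a^r)\in[0,1]$. The sender obtains $f_\theta(\mathbf a)\in[0,1]$, where $\mathbf a$ is the action profile and $f$ can be evaluated in polynomial time.

As in CCG, $f$ is *$\alpha$-approximable* if the following can be done in polynomial time. Given a distribution on states and a nonempty set of permitted actions for each receiver, find a permitted profile whose expected value is at least $\alpha$ times the best.

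### 2.2 Public Signaling Schemes

A public signal gives all receivers the same posterior. We therefore describe a *scheme* as a finitely supported distribution over pairs $(\mathbf p,\mathbf a)$ whose posteriors $\mathbf p$ average to $\mu$. Its *value* is $\mathbb E\sum_\theta p_\theta f_\theta(\mathbf a)$.

The scheme is *$\epsilon$-persuasive* if, in every pair, each $a^r$ is within $\epsilon$ of a best response to $\mathbf p$. This is the notion used in the proofs of CCG; their displayed definition omits the division by the probability of the signal. The best value of a $0$-persuasive scheme is $\mathrm{OPT}$. A scheme of value at least $\alpha\,\mathrm{OPT}$ is *$\alpha$-approximate*.

### 2.3 Voting Rules

A voter either supports the sender or does not. Her gain from supporting is a vector $g_r\in[-1,1]^\Theta$, and $\mathbf p$ *$\epsilon$-persuades* her if $g_r\cdot\mathbf p\ge-\epsilon$. A *rule* is an upward-closed family of winning sets of voters, and $f$ is its indicator. A posterior is *$\epsilon$-winning* if the voters it $\epsilon$-persuades form a winning set. In *$k$-voting*, every set of at least $k$ voters wins.

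A veto rule becomes an instance of $k$-voting when each veto voter is replaced by more copies than there are swing voters. For slack below $1$, $k$-voting becomes simple majority when we add $\bar n-k+1$ voters with gain $1$ and $k$ voters with gain $-1$. Both operations preserve the set of $\epsilon$-winning posteriors.

The problem $\mathrm{Post}(\zeta)$ asks for a $\zeta$-winning posterior, under the promise that a $0$-winning one exists. For $k$-voting it is the maximum $\zeta$-feasible subsystem problem of CCG with a given target.

### 2.4 Bimatrix Games

A game is a pair $(R,C)$ of matrices with entries in $[0,1]$. In an *$\epsilon$-Nash equilibrium*, neither player gains more than $\epsilon$ by deviating. The *welfare* is the average of the two payoffs.

## 3 Technical Toolkit

### 3.1 Sparse Distributions

Hoeffding's inequality and a union bound give the following (Lipton et al., 2003).

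**Lemma 5.** *Consider a distribution and $K$ functions with values in $[-1,1]$. If $m\ge2\ln(4K)/\zeta^2$, there is a list of $m$ points of the support on which the average of every function is within $\zeta$ of its mean.*

A posterior is *$K$-uniform* if its entries are multiples of $1/K$.

**Theorem 6** (CCG, Section 6). *Let $f$ be $\alpha$-approximable. Pair each posterior with the profile that the approximation algorithm selects among the $\epsilon$-best responses. For some $K=O(\log(n/\delta)/\epsilon^2)$, there is an $\alpha(1-\delta)$-approximate scheme that uses only such pairs with $K$-uniform posteriors.*

### 3.2 Error-Correcting Codes

We use the greedy construction of Gilbert and Varshamov.

**Lemma 7.** *Let $\rho\in(0,1)$ and let $b\ge2/\rho$ be an integer. In time $2^{O(bD)}$ one can construct linear maps $H_1,\dots,H_D:\mathbb F_2^D\to\mathbb F_2^b$ such that every nonzero vector lies in the kernel of fewer than $\rho D$ of them.*

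*Proof.* Call a word in $(\mathbb F_2^b)^D$ bad if at least $\rho D$ of its symbols are zero. The fraction of bad words is at most $2^D2^{-b\rho D}\le2^{-D}$. Choose the images of the $D$ basis vectors one at a time. Each must avoid all translates of the bad words by the span of the earlier images. These translates cover at most half of the space. ∎

### 3.3 The Ellipsoid Method

Suppose that a system of inequalities of polynomial encoding length is given by a separation oracle. In polynomial time, the ellipsoid method finds a feasible point or lists inequalities, returned by the oracle, that are already infeasible. It also optimizes a linear function and finds an optimal dual solution (Grötschel et al., 1988, Chapter 6).

## 4 Tables and Forbidden Patterns

Both directions of Theorem 1 pass through the two problems below.

**Definition 8** ($\mathrm{Table}(\zeta)$). The input is a nonempty list of *tests* on matrices $X\in\mathbb F_2^{m\times m}$ with rows $X_1,\dots,X_m$, where $m\ge2$. A test consists of:

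- a *guard*, which prescribes the values of at most two rows;
- a *score* $\psi:[m]\times\mathbb F_2^m\to[0,1]$, listed in full;
- a threshold $\tau$.

The matrix *passes with slack $\zeta$* if it disagrees with the guard or $\frac1m\sum_j\psi(j,X_j)\ge\tau-\zeta$. It is promised that some matrix passes all tests with slack $0$. The task is to find one that passes all tests with slack $\zeta$.

We identify a matrix $W\in\mathbb F_2^{m\times D}$ with the set of pairs $\{(j,W_j):j\in[m]\}$.

**Definition 9** ($\mathrm{Avoid}(\gamma)$). The input is a nonempty list of *patterns* $F\subseteq[m]\times\mathbb F_2^D$, where $m\le D$, given by their indicator functions. It is promised that some $W$ has $|W\cap F|\le(1-\gamma)m$ for every pattern. The task is to find a $W$ that is contained in no pattern.

The inputs have length at least $2^m$ and $2^D$, respectively. Thus $2^{O(m)}$ and $2^{O(D)}$ are polynomial bounds.

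### 4.1 Removing the Guards

**Theorem 10.** *If $1/\zeta$ is a positive integer, then $\mathrm{Table}(\zeta)$ reduces to $\mathrm{Avoid}(\zeta/4)$.*

*Proof.* **Overview.** We encode the table so that each of its rows, and each linear combination of its columns, can be read by taking a constant number of bits from every row of the encoding. We then forbid all readings that are far from correct.

**Construction.** Let $\gamma=\zeta/4$. Take $H_1,\dots,H_m$ from Lemma 7 in dimension $m$, with $\rho=1/2$ and $b=4$. Distinct codewords $(H_i\xi)_i$ differ in more than $m/2$ places. Hence any word is at distance less than $\gamma m$ from at most one codeword.

A row of the new instance is a triple $(Y,A,B)$, with $Y\in\mathbb F_2^m$, $A\in(\mathbb F_2^4)^m$ and $B\in\mathbb F_2^{4\times m}$. So $D=9m$. The *encoding* of $X$ has rows
$$W_i=\big(X_i,\ (H_iX_j)_{j\in[m]},\ H_iX\big),\qquad i\in[m].$$

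A *probe* consists of maps $\Pi_1,\dots,\Pi_m$ from rows to an alphabet of constant size, and a set of *legal* words. Its *reading* on $W$ is $(\Pi_i(W_i))_{i\in[m]}$. We use two types.

1. For each $j\in[m]$ and $h\in\mathbb F_2^m$, let $\Pi_i(Y,A,B)=(A_j,\,Bh,\,\langle Y,h\rangle)$. The legal words are $(H_i\xi,\,H_i\chi,\,\chi_i)_i$ for all $\xi,\chi\in\mathbb F_2^m$ with $\chi_j=\langle\xi,h\rangle$.

2. For each test, choose $j\ne j'$ so that they include the guarded rows. Let $\bar\psi$ be its score rounded up to a multiple of $\gamma$, and let $\Pi_i(Y,A,B)=(A_j,A_{j'},\bar\psi(i,Y))$. The legal words are $(H_i\xi,H_i\xi',z_i)_i$, with $z_i\in\gamma\mathbb Z\cap[0,1]$, such that $(\xi,\xi')$ disagrees with the guard or $\frac1m\sum_iz_i\ge\tau$.

For every probe and every word $\mathbf o$ at distance at least $\gamma m$ from all its legal words, create the pattern $\{(i,w):\Pi_i(w)=o_i\}$. There are $2^{O(m)}$ words per probe, so this takes polynomial time.

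**Completeness.** Let $X$ pass all tests with slack $0$. Every reading of its encoding is legal; for type 1, take $\xi=X_j$ and $\chi=Xh$. The reading therefore agrees with each forbidden word in at most $(1-\gamma)m$ places.

**Soundness.** Let $W$, with rows $(Y_i,A_i,B_i)$, lie in no pattern. Then each of its readings is at distance less than $\gamma m$ from a legal word.

Consider type 1. The first components of the reading depend only on $j$, and the second only on $h$. By unique decoding, $\xi$ depends only on $j$; call it $X_j$. Likewise $\chi$ depends only on $h$. Legality for all $j$ gives $\chi=Xh$.

The third components now show that, for each $h$, fewer than $\gamma m$ indices $i$ have $\langle Y_i,h\rangle\ne\langle X_i,h\rangle$. If $Y_i\ne X_i$, this happens for half of all $h$. Hence $Y_i=X_i$ for all but $2\gamma m$ indices.

Suppose that $X$ agrees with the guard of a test. By unique decoding, the nearby legal word of type 2 has $(\xi,\xi')=(X_j,X_{j'})$, so the average of the $z_i$ is at least $\tau$. We lose at most $\gamma$ in passing to the actual reading, $\gamma$ in undoing the rounding, and $2\gamma$ in replacing $Y_i$ by $X_i$. Thus $X$ passes with slack $4\gamma=\zeta$. ∎

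### 4.2 Samples and Digests

Fix $m\le D$, a constant $\lambda\in(0,1)$ and a positive integer $t$. Take $H_1,\dots,H_D$ from Lemma 7 with
$$\rho=\lambda^2/(10t)$$
and any constant $b\ge2/\rho$.

A *sample* $\sigma$ is a sequence of $t$ pairs $(j,\xi)\in[m]\times\mathbb F_2^D$. We write $\sigma\subseteq W$ if all its pairs belong to $W$. A *digest* is a pair $v=(c,\ell)$, with *position* $c\in[D]$ and $\ell\in(\mathbb F_2^b)^m$. It *accepts* $(j,\xi)$ if $H_c\xi=\ell_j$, and it accepts a sample if it accepts all its pairs.

A *random sample of $W$* consists of $t$ independent uniform elements of $W$. The *digests of $W$* are $(c,(H_cW_j)_j)$ for $c\in[D]$. They accept every sample of $W$.

A measure $y$ on digests is *spread* if its total mass is at most $1$ and each position has mass at most $2/D$.

**Lemma 11.** *Given a spread measure $y$, one can compute in polynomial time a matrix $W^v$ for each digest $v$, such that every sample $\sigma$ satisfies*
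$$y\{v: v\text{ accepts }\sigma\text{ and }\sigma\not\subseteq W^v\}\le\lambda.$$

*Proof.* Call $(j,\xi)$ *heavy* if the digests accepting it have mass greater than $\lambda$. A digest that accepts both $(j,\xi)$ and $(j,\xi')$ has $H_c(\xi-\xi')=0$. For $\xi\neq\xi'$, such digests have mass at most $2\rho$.

Let $L=\lceil2/\lambda\rceil\le3/\lambda$. If $L$ pairs with the same $j$ were heavy, the total mass would be at least $L\lambda-L^2\rho>1$. So each $j$ has fewer than $L$ heavy pairs.

Let $W^v_j$ be any $\xi$ such that $(j,\xi)$ is heavy and accepted by $v$, or $0$ if there is none. If $\sigma$ contains a pair that is not heavy, the bound is immediate. Otherwise, every digest counted in the statement accepts a pair of $\sigma$ and a different heavy pair with the same $j$. These digests have mass at most $2tL\rho\le\lambda$. ∎

For an instance of Avoid, let $F^t$ be the set of samples whose pairs all lie in $F$. A *block* is a union of at most $1/\lambda$ such sets.

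**Lemma 12.** *Let $x$ be a measure on samples of total mass at most $1$, and let $y$ be spread. Suppose that every block $I$ satisfies*
$$\sum_{\sigma\notin I}\ \sum_{v\text{ accepts }\sigma}x_\sigma y_v>2\lambda.\tag{1}$$
*Then one of the matrices $W^v$ is contained in no pattern.*

*Proof.* Suppose that each $W^v$ lies in a pattern $F_v$. Start with $I=\emptyset$ and, while some pattern has $x(F^t\setminus I)>\lambda$, add $F^t$ to $I$. The result is a block.

In (1), the terms with $\sigma\subseteq W^v$ have $\sigma\in F_v^t\setminus I$, so they contribute at most $\lambda$. The other terms contribute at most $\lambda$ by Lemma 11. This contradicts (1). ∎

## 5 The Hardness of Persuasion and of Best Nash

### 5.1 States and Swing Voters

Our two voting reductions share the following construction.

A *core* is a triple $\omega=(\sigma,G,Z)$, where $\sigma$ is a sample, $G\in\mathbb F_2^{b\times m}$ and $Z\in\mathbb F_2^{b\times D}$. Let $\Omega$ be the set of cores. We identify a set of samples with the set of cores that contain them. For a matrix $W$, let $\pi_W$ be the distribution in which $\sigma$ is a random sample of $W$, $G$ is uniform and independent of it, and $Z=GW$.

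For a digest $v=(c,\ell)$, view $\ell$ as an $m\times b$ matrix and put
$$E_v=\{(\sigma,G,Z): v\text{ accepts }\sigma\text{ and }G\ell=ZH_c^\top\}.$$
If $v$ is a digest of $W$, then $\ell=WH_c^\top$ and $\pi_W(E_v)=1$.

The prior must not depend on $W$, so we mask the cores. Identify $\Omega$ with $\mathbb Z_N$, where $N=|\Omega|$, and let $\bar w$ be the binary expansion of $w\in\mathbb Z_N$. The states are
$$\Theta=\mathbb F_2^{b\times\lceil\log_2N\rceil}\times\mathbb F_2^b\times\mathbb Z_N,$$
with the uniform prior. A *key* is a pair $\kappa=(w,e)\in\mathbb Z_N\times\mathbb F_2^b$. For $E\subseteq\Omega$, define
$$E^\kappa=\{(Q,\ Q\bar w+e,\ \omega+w): Q\text{ arbitrary},\ \omega\in E\}.$$
Every posterior $\mathbf p$ induces a measure $p_\kappa(E)=\mathbf p(E^\kappa)$ on $\Omega$, of total mass at most $1$.

Let $\mathbf p^{W,\kappa}$ be the distribution of $(Q,Q\bar w+e,\omega+w)$ for independent uniform $Q$ and $\omega\sim\pi_W$. It has three properties.

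- (K1) Its average over all keys is the prior. Indeed, for fixed $Q$ and $\omega$, a uniform key makes the last two coordinates uniform.
- (K2) $\mathbf p^{W,\kappa}(E^\kappa)=\pi_W(E)$.
- (K3) $\mathbf p^{W,\kappa}(\Omega^{\kappa'})\le2^{-b}$ for $\kappa'\ne\kappa$. Indeed, $Q\bar w+e=Q\bar w'+e'$ has at most this probability.

Given a constant $\eta\in(0,1)$, a *voter for* an event $S\subseteq\Theta$ has gain $\mathbf 1_S-(1-\eta)$. She is $0$-persuaded exactly when $\mathbf p(S)\ge1-\eta$, and $\epsilon$-persuaded exactly when
$$\mathbf p(S)\ge s:=1-\eta-\epsilon.$$

For every key $\kappa$ and digest $v$, there is a swing voter $(\kappa,v)$ for the event $E_v^\kappa$. Two distinct swing voters *clash* if they have different keys or the same position. The *clash sets* are
$$\Omega^\kappa\cap\Omega^{\kappa'}\quad(\kappa\ne\kappa')\qquad\text{and}\qquad\{(\sigma,G,Z):G\Delta=0\}^\kappa\quad(0\ne\Delta\in\mathbb F_2^{m\times b}).$$
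The intersection of the events of two clashing voters lies in a clash set. For equal keys and positions, take $\Delta=\ell-\ell'$. By (K2) and (K3), every clash set has probability at most $2^{-b}$ under every $\mathbf p^{W,\kappa}$. There are $2^{O(D)}$ states, swing voters and clash sets.

### 5.2 Voting

**Theorem 13.** *Fix $\epsilon<1/2$ and $\gamma\in(0,1)$. An instance of $\mathrm{Avoid}(\gamma)$ can be mapped in polynomial time to an election with a veto rule and $\mathrm{OPT}=1$. Any $\epsilon$-winning posterior yields a solution in polynomial time.*

*Proof.* **Construction.** Set
$$\eta=\frac{1-2\epsilon}4,\qquad L=\lceil1/\eta\rceil,\qquad\lambda=\frac\eta{2L^2},\qquad\Lambda=\lceil1/\lambda\rceil.$$
Then $s=1/2+\eta$ and $\Lambda\ge L^2$. Choose $t$ with $\Lambda(1-\gamma)^t\le\eta$. Then choose $b\ge2/\rho$ with $\Lambda2^{-b}\le\eta$.

The *forbidden sets* are the clash sets and the sets $(F^t)^\kappa$, for all patterns and keys. For every union $U$ of at most $\Lambda$ forbidden sets, add a veto voter for $\Theta\setminus U$. The sender needs $D$ swing voters. There are at least $2^D$ voters, so this is a veto rule.

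**Completeness.** Let $W$ satisfy the promise. Under $\mathbf p^{W,\kappa}$, each forbidden set has probability at most $\max\{2^{-b},(1-\gamma)^t\}$. Hence all veto voters are $0$-persuaded. So are the $D$ swing voters with key $\kappa$ and a digest of $W$. By (K1), these posteriors form a scheme of value $1$.

**Soundness.** Let $\mathbf p$ be $\epsilon$-winning. Every union $U$ as above has $\mathbf p(U)\le1-s$. Therefore every $\epsilon$-persuaded swing voter satisfies
$$\mathbf p(E_v^\kappa\setminus U)\ge2s-1=2\eta.\tag{2}$$

No $L$ of these voters clash pairwise. Otherwise their events would be disjoint outside a union of $\binom L2\le\Lambda$ clash sets, and (2) would give $2\eta L\le1$. So they use fewer than $L$ keys, and fewer than $L$ of them share any position. There are at least $D$ of them. Hence, for some key $\kappa$, those with that key occupy at least $D/L^2$ positions.

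Select one such voter at each of these positions and give her digest mass $1/D$. This defines a spread measure $y$. Let $x$ be the marginal of $p_\kappa$ on samples. For any block $I$, apply (2) with $U=I^\kappa$. The left side of (1) is then at least $2\eta/L^2=4\lambda$, and Lemma 12 supplies a solution. ∎

The next reduction preserves the exact number of votes.

**Theorem 14.** *Fix $\epsilon<1/3$ and $\zeta>0$. An instance of $\mathrm{Post}(\zeta)$ for $k$-voting can be mapped in polynomial time to a $k'$-voting election with $\mathrm{OPT}=1$. Any $\epsilon$-winning posterior yields a solution in polynomial time.*

*Proof.* **Construction.** We may assume that $1/\zeta$ is an integer. Let $\beta=\zeta/4$. Take $m=D=O(\log n)$ large enough for Lemma 5 with error $\beta$, and large enough to map $\mathbb F_2^D$ onto the original states. Write $g_r(W)$ and $g_r(\sigma)$ for the average gain of the original voter $r$ over a matrix and over a sample.

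Set $\eta=\lambda=(1-3\epsilon)/6$, so that $s=2/3+\eta$. Choose $t$ with $e^{-t\beta^2/2}\le\eta$, and $b\ge2/\rho$ with $2^{-b}\le\eta$.

Let $T_r$ be the set of samples with $g_r(\sigma)\ge-2\beta$. For $\mathbf z\in(\beta\mathbb Z\cap[-1,1])^m$, let $B_{\mathbf z}$ be the set of samples whose indices $j_1,\dots,j_t$ satisfy
$$\frac1t\sum_iz_{j_i}>\frac1m\sum_jz_j+\beta.$$

The election has three groups:

1. a *test voter* $(\kappa,r)$ for each event $T_r^\kappa$;
2. $q_1$ copies of each swing voter, where $q_1$ exceeds the number of test voters;
3. $q_2$ copies of a voter for the complement of each clash set and of each $B_{\mathbf z}^\kappa$, where $q_2$ exceeds the total size of the first two groups.

The threshold $k'$ is the size of the third group plus $q_1D+k$.

**Completeness.** By Lemma 5, some $W$ has $g_r(W)\ge-\beta$ for $k$ voters. Hoeffding's inequality gives $\pi_W(T_r)\ge1-\eta$ for each of them, and $\pi_W(B_{\mathbf z})\le\eta$ for every $\mathbf z$. So each $\mathbf p^{W,\kappa}$ is $0$-winning, and (K1) gives $\mathrm{OPT}=1$.

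**Soundness.** An $\epsilon$-winning posterior $\mathbf p$ must $\epsilon$-persuade the entire third group. Two events of probability at least $s$ meet in probability at least $2s-1>1-s$. Their intersection thus lies in no clash set.

It follows that no two $\epsilon$-persuaded swing voters clash, so there are at most $D$ of them, ignoring copies. To reach $k'$, there must be exactly $D$, with a common key $\kappa$ and one in each position. There must also be at least $k$ $\epsilon$-persuaded test voters. By the same intersection argument, they all have key $\kappa$.

Apply Lemma 11 to the uniform distribution on these $D$ digests, and average over $p_\kappa$. For one of the digests $v$, the matrix $W=W^v$ satisfies
$$p_\kappa\{v\text{ accepts }\sigma\text{ and }\sigma\not\subseteq W\}\le\lambda.$$

Let $(\kappa,r)$ be any $\epsilon$-persuaded test voter. Let $z_j$ be $g_r(W_j)$ rounded up to a multiple of $\beta$. Then
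$$p_\kappa\big((E_v\cap T_r)\setminus B_{\mathbf z}\big)\ge3s-2=3\eta>\lambda,$$
so this set contains a core with $\sigma\subseteq W$. For that core,
$$-2\beta\le g_r(\sigma)\le\frac1t\sum_iz_{j_i}\le\frac1m\sum_jz_j+\beta\le g_r(W)+2\beta.$$
Hence the empirical distribution of the rows of $W$ $\zeta$-persuades $k$ original voters. ∎

### 5.3 Best Nash Equilibria

**Theorem 15.** *Fix $\epsilon<1/2$ and $\gamma\in(0,1)$. An instance of $\mathrm{Avoid}(\gamma)$ can be mapped in polynomial time to a bimatrix game. Any $\epsilon$-Nash equilibrium with welfare at most $(1-2\epsilon)^2/128$ below that of the best Nash equilibrium yields a solution in polynomial time.*

*Proof.* **Construction.** Let $\beta=(1-2\epsilon)/8$, $\nu=1/2+\beta$ and $\lambda=\beta^2$. The permitted loss of welfare is $\beta^2/2$. Choose $t$ with $(1-\gamma)^t\le\lambda/2$.

The row player chooses a sample or a set $K$ of $\lfloor D/2\rfloor$ positions. The column player chooses a digest or a block. The payoffs (row, column) are as follows, where $[\cdot]$ denotes an indicator.

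| | digest $v=(c,\ell)$ | block $I$ |
|---|---|---|
| sample $\sigma$ | $\nu\,[v\text{ accepts }\sigma]$ to both | $(0,\ [\sigma\in I])$ |
| set $K$ | $([c\in K],\ 0)$ | $(0,0)$ |

**Completeness.** Let $W$ satisfy the promise. A random sample of $W$ against a uniform digest of $W$ gives both players $\nu$. No other sample or digest earns more. A set $K$ or a block earns at most $1/2$. This is a Nash equilibrium of welfare $\nu$.

**Soundness.** Let $(x,y)$ be an $\epsilon$-Nash equilibrium of welfare at least $\nu-\beta^2/2$. Let $q$ be the probability that a set or a block is played. Let $q'$ be the probability that a digest meets a sample that it does not accept. The welfare is at most
$$\nu(1-q-q')+q/2=\nu-\beta q-\nu q'.$$
Thus $q\le\beta/2$ and $q'\le\beta^2$.

Each player earns at most $\nu+q$. No deviation therefore earns more than $\nu+q+\epsilon=1-3\beta+q$. In particular, every block contains samples of at most this total $x$-mass. The samples outside any block consequently have mass at least $3\beta-2q\ge2\beta$.

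Let $K$ consist of the $\lfloor D/2\rfloor$ positions of largest $y$-mass. Let $y'$ be the restriction of $y$ to digests with positions outside $K$. It is spread, and the same argument shows that its mass is at least $2\beta$. For the restriction of $x$ to samples and for $y'$, the left side of (1) is at least
$$4\beta^2-q'\ge3\beta^2>2\lambda.$$
Lemma 12 supplies a solution. ∎

### 5.4 Arbitrary Sender's Utilities

**Theorem 16.** *Fix $\epsilon<1$ and a language in $\beta_2\mathsf P$. An input can be mapped in polynomial time to an election whose rule is given by a circuit. If the input is in the language, then $\mathrm{OPT}=1$. Otherwise no posterior is $\epsilon$-winning.*

*Proof.* **Construction.** Write a witness as $(\xi_1,\dots,\xi_m)$, with $\xi_j\in\mathbb F_2^m$ and $m=O(\log n)$. Let $s=(1-\epsilon)/2$ and $L=\lceil1/s\rceil$, and choose $b$ with $L2^{-b}\le1/2$.

The states are pairs $(Q,\ell)\in\mathbb F_2^{b\times m}\times(\mathbb F_2^b)^m$, with the uniform prior. A *label* $\phi=(\xi,e)$ is the map $\phi(Q)=Q\xi+e$.

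For each $j\in[m]$, each label $\phi$, and each set $\Phi$ of at most $L$ other labels, create a voter $(j,\phi,\Phi)$. Her gain is $1$ on the event
$$\ell_j=\phi(Q)\quad\text{and}\quad\ell_j\ne\phi'(Q)\text{ for all }\phi'\in\Phi,$$
and $-1$ elsewhere. She is $0$-persuaded when this event has probability at least $1/2$, and $\epsilon$-persuaded only when it has probability at least $s$.

A set of voters *endorses* $\phi$ at $j$ if it contains all voters $(j,\phi,\cdot)$. It wins in either of two cases:

- it endorses more than $L$ labels at some $j$;
- it endorses labels $(\xi_j,e_j)$ at all $j$ such that the verifier accepts $(\xi_1,\dots,\xi_m)$.

This rule is upward closed. It can be evaluated with at most $L^m=n^{O(1)}$ calls to the verifier.

**Completeness.** Fix an accepted witness. For each $(e_1,\dots,e_m)$, take the posterior in which $Q$ is uniform and $\ell_j=Q\xi_j+e_j$ for all $j$. Distinct labels agree on $Q$ with probability at most $2^{-b}$. So the $0$-persuaded voters endorse every $(\xi_j,e_j)$ at $j$. These posteriors average to the prior.

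**Soundness.** Suppose that the $\epsilon$-persuaded voters endorse $L+1$ labels at some $j$. For each of these labels, let $\Phi$ consist of the other $L$. This gives $L+1$ disjoint events of probability at least $s$, which is impossible. So an $\epsilon$-winning posterior exhibits an accepted witness. ∎

## 6 From Tables to Schemes and Equilibria

We first show that finding one good posterior is enough to build an entire scheme.

**Lemma 17.** *For veto rules, and for $k$-voting, a polynomial-time algorithm for $\mathrm{Post}(\zeta)$ gives one that finds a $\zeta$-persuasive scheme of value at least $\mathrm{OPT}$.*

*Proof.* For a winning set $S$, let $P_S^\zeta$ be the polytope of posteriors that $\zeta$-persuade all of $S$. Its vertices have polynomial encoding length. Consider the linear program
$$\max\sum_{\mathbf p}x_{\mathbf p}\quad\text{subject to}\quad\sum_{\mathbf p}x_{\mathbf p}\mathbf p\le\mu,\quad x\ge0,$$
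with one variable for each vertex of each $P_S^\zeta$. A feasible solution gives a $\zeta$-persuasive scheme of at least the same value, by pooling the unused prior mass into one more signal. With $\zeta=0$, the optimum is $\mathrm{OPT}$. The dual minimizes $\mathbf w\cdot\mu$ subject to $\mathbf w\ge0$ and $\mathbf w\cdot\mathbf p\ge1$ for all the vertices.

Given $\mathbf w\ge0$, we separate as follows. Choose $\tau<1$, of polynomial length, such that $\mathbf w\cdot\mathbf p<1$ implies $\mathbf w\cdot\mathbf p\le\tau$ for every vertex of every $P_S^0$. The posteriors with $\mathbf w\cdot\mathbf p\le\tau$ form a polytope with at most $d^2$ vertices. Treat these vertices as states and run the algorithm for $\mathrm{Post}(\zeta)$.

- If it succeeds, we obtain a winning set $S$. Minimizing $\mathbf w\cdot\mathbf p$ over $P_S^\zeta$ gives a vertex whose dual constraint is violated.
- If it fails, or the polytope is empty, then $\mathbf w$ is feasible for the dual with $\zeta=0$. Hence $\mathrm{OPT}\le\mathbf w\cdot\mu$.

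For a number $V$, run the ellipsoid method on the dual constraints together with $\mathbf w\cdot\mu\le V$. Stop if the second case occurs. Either we learn that $\mathrm{OPT}\le V$, or we collect polynomially many constraints that are infeasible. In the latter case, the primal program restricted to the corresponding variables has value greater than $V$.

Binary search on $V\in[0,1]$ yields a restricted program of value at least $\mathrm{OPT}-2^{-T}$, for any desired polynomial $T$. Its value and $\mathrm{OPT}$ are both attained at basic solutions with at most $d$ nonzero variables. Their denominators thus have polynomial length, independently of $T$. For large enough $T$, its value is at least $\mathrm{OPT}$. ∎

**Lemma 18.** *If $\mathrm{Table}(\zeta)$ can be solved in polynomial time for every $\zeta>0$, then statements (b) and (d) of Theorem 1 hold.*

*Proof.* In both cases we take $m=O(\log n)$ large enough for Lemma 5. Through a fixed surjection, each row of the table names a pair of objects. We may assume that $1/\epsilon$ is an integer.

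**Veto rules.** By Lemma 17, it suffices to solve $\mathrm{Post}(\epsilon)$. Each row names a state and a swing voter. We take $m\ge k$, which is possible because $k\le\log_2\bar n$. Let $\hat{\mathbf p}$ be the empirical distribution of the named states. The condition $g_r\cdot\hat{\mathbf p}\ge-\epsilon/2$ can be expressed with the score $(1+g_r)/2$. We impose three kinds of tests.

1. For each veto voter, impose her condition with no guard.
2. For each $j\le k$ and each value of row $j$, impose the condition of the voter named by that value, guarded by that value.
3. Forbid any two of the first $k$ rows to name the same voter, using a guard with score $0$ and threshold $1$.

Lemma 5, with error $\epsilon/2$, shows that the promise holds. A solution with slack $\epsilon/4$ makes $\hat{\mathbf p}$ $\epsilon$-winning.

**Bimatrix games.** Let $\zeta=\epsilon/6$. Each row names a pair $(a,b)$ of pure strategies. Let $\hat x$ and $\hat y$ be the empirical distributions of the two components. For every $V_1,V_2\in\zeta\mathbb Z\cap[0,1]$, build the following tests.

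1. With no guard, require $(R\hat y)_a\le V_1+2\zeta$ and $(\hat x^\top C)_b\le V_2+2\zeta$ for all $a$ and $b$. These use the scores $1-R$ and $1-C$.
2. Guarded by a row taking a value that names $(a,b)$, require $(R\hat y)_a\ge V_1-2\zeta$ and $(\hat x^\top C)_b\ge V_2-2\zeta$.

Suppose that $V_1,V_2$ are within $\zeta$ of the payoffs of a best Nash equilibrium $(x,y)$. Every strategy in its support earns exactly the equilibrium payoff, and no strategy earns more. So Lemma 5, applied to $x\times y$ with error $\zeta$, shows that the promise holds.

In any solution with slack $\zeta$, each strategy played by player $i$ earns at least $V_i-3\zeta$, and no strategy earns more than $V_i+3\zeta$. It is therefore an $\epsilon$-Nash equilibrium. For the correct $V_1,V_2$, its welfare is at most $4\zeta$ below that of $(x,y)$. Return the solution of highest welfare. ∎

*Proof of Theorem 1.* Clearly (b) implies (a), and (d) implies (c). A scheme of positive value contains an $\epsilon$-winning posterior. So, by Theorems 13 and 15, each of (a) and (c) gives a polynomial-time algorithm for $\mathrm{Avoid}(\gamma)$ for every $\gamma>0$. By Theorem 10, the same then holds for $\mathrm{Table}(\zeta)$ for every $\zeta>0$. Lemma 18 gives (b) and (d). ∎

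*Proof of Corollary 2.* An algorithm for simple majority gives (a) by Section 2.3.

Next we reduce $\mathrm{Table}(\zeta)$, with $1/\zeta$ an integer, to Log-Hitting-Set. The universe is $[m]\times\mathbb F_2^m$ and the budget is $m$. Include the $m$ sets $\{j\}\times\mathbb F_2^m$, so that every hitting set is a table. For each test and each $\mathbf z\in(\zeta\mathbb Z\cap[0,1])^m$ with average below $\tau$, include the set
$$\{(j,\xi):\ \xi\text{ contradicts the guard at row }j,\ \text{ or }\ \psi(j,\xi)>z_j\}.$$
A table that passes with slack $0$ hits all these sets. Conversely, suppose that a table hits them all and agrees with the guard of a test. Round its scores up to obtain $\mathbf z$. The table would miss the corresponding set, so $\mathbf z$ has average at least $\tau$. Thus the table passes with slack $\zeta$. A hitting set is found from a decision algorithm by fixing one element at a time, and Lemma 18 applies.

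Finally, the proof of Theorem 1 shows that (a)–(d) solve $\mathrm{Table}(1/2)$. To find a clique of size $k\le\log_2n$, let each row name a vertex. Use guards to forbid equal or nonadjacent vertices in any two of the first $k$ rows. For larger $k$ we have $n<2^k$, and exhaustive search takes time bounded by a function of $k$. Hence $\mathsf{FPT}=\mathsf W[1]$. ∎

*Proof of Theorem 3.* By Section 2.3 and Theorem 14, the assumed algorithm solves $\mathrm{Post}(\zeta)$ for $k$-voting for every $\zeta>0$. Apply Lemma 17. ∎

*Proof of Theorem 4.* Monotone utilities with binary actions are $1$-approximable, so (iii) implies (ii). Theorem 16 shows that (ii) implies (i): run the algorithm and check whether its output contains an $\epsilon$-winning posterior.

Assume (i). Let $\mathrm{val}(\mathbf p)$ be the sender's expected utility for the pair that Theorem 6 attaches to a $K$-uniform posterior $\mathbf p$. It suffices to maximize $\sum_{\mathbf p}x_{\mathbf p}\mathrm{val}(\mathbf p)$ subject to $\sum_{\mathbf p}x_{\mathbf p}\mathbf p=\mu$ and $x\ge0$, over these posteriors. The dual has $d$ variables and the constraints $\mathbf w\cdot\mathbf p\ge\mathrm{val}(\mathbf p)$.

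A $K$-uniform posterior is described by $O(\log^2n)$ bits. So the question whether some violated constraint has a description with a given prefix lies in $\beta_2\mathsf P$. By (i) we can separate in polynomial time, and the ellipsoid method gives (iii). ∎
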